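\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Np}{\mathrm N\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\title{The Linnik Phenomenon\\ with and without an Exceptional Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Motohashi showed that an exceptional zero of a Dirichlet $L$-function would push the zeros of Hecke--Maass $L$-functions away from $\Re s=1$. We replace this by a log-free count of zeros. The count needs no hypothesis, and it gains the factor $\kappa\log T$ when an automorphic $L$-function of any degree vanishes at $1-\kappa$. For Maass forms the unconditional count is sharper than the density hypothesis near $\Re s=1$. The theorem, which closes the fifth section, covers arbitrary families of Rankin $L$-functions, with an exponent of the conductor that is linear in the degree. The Ramanujan conjecture is not assumed, and all constants are effective.

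\section{Introduction.}

Let $V$ run through the Hecke--Maass cusp forms for $\mathrm{PSL}(2,\mathbb Z)$, the Laplace eigenvalue of $V$ being $\frac14-\nu_V^2$. For large $T$ and $\frac12\le\sigma\le1$, let $N_T(\sigma)$ be the number of zeros $\rho=\beta+i\gamma$ of $\prod_{|\nu_V|\le T}L(s;V)$ with $\beta\ge\sigma$, $|\gamma|\le T$. Zeros are always counted with multiplicity. A real zero $1-\kappa$ of an $L$-function of conductor $O(T)$ is called exceptional if $\kappa\log T$ lies below a small constant.

By Linnik's form of the Deuring--Heilbronn phenomenon, an exceptional zero of a Dirichlet $L$-function drives the other zeros of Dirichlet $L$-functions to the left. Motohashi \cite{Mo} proved that it acts on Maass forms too: if such a zero exists, then every zero counted above satisfies
\begin{equation}\label{mot}
\beta\le1-\frac{c_0}{\log T}\log\frac{c_0e}{\kappa\log T}
\end{equation}
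with an unspecified absolute constant $c_0>0$.

According to the recent preprints \cite{O1,O2} (see also \cite{Ba}), Dirichlet $L$-functions have no exceptional zeros. We shall not use these works, but they show what an improvement of \eqref{mot} has to do. It should admit the exceptional zeros that have not been excluded, such as those of self-dual $L$-functions of degree at least $4$. It should also say something when there is no exceptional zero at all. The models among Dirichlet $L$-functions are the log-free density theorem of Bombieri \cite[\S6]{Bo}, which carries the factor $\kappa\log T$, and that of Jutila \cite{Ju}, which essentially reaches the density hypothesis near $\Re s=1$.

Log-free estimates for automorphic families begin with Kowalski--Michel \cite{KM}. Brumley--Thorner--Zaman \cite{BTZ} obtained the factor $\kappa\log T$ for a Dirichlet exceptional zero, under an averaged Ramanujan conjecture that is known up to degree $4$. Thorner--Zaman \cite{TZ} gave an unconditional estimate, without that factor, in every degree. The best one known to us is due to Pascadi--Thorner \cite{PT}. For the cusp forms on $\mathrm{GL}(n)$ over $\mathbb Q$ of analytic conductor at most $T$, they bound the number of zeros with $\beta\ge\sigma$, $|\gamma|\le H$ by
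\begin{equation}\label{pt}
O\big((TH)^{543n^3(1-\sigma)}\big).
\end{equation}
This gives $N_T(\sigma)\ll T^{13032(1-\sigma)}$. As for exceptional zeros of higher degree, Humphries--Thorner \cite{HT} showed that one belonging to $L(s,\pi\times\tilde\pi)$ repels the zeros of the same function. Thorner \cite{Th} derived a Siegel-type theorem from the interaction between zeros of two Rankin $L$-functions with a common factor.

We shall prove, unconditionally and for every $\eps>0$, that
\begin{equation}\label{A}
N_T(\sigma)\ll T^{(c(\sigma)+\eps)(1-\sigma)},\qquad
c(\sigma)=\min\Big\{12,\ \frac{8(1+\sigma)}{3(2\sigma-1)^2}\Big\}.
\end{equation}
There are $T^{3+o(1)}$ zeros in all, so the density hypothesis corresponds to the exponent $6$. We have $c(\sigma)<6$ for $\sigma\ge\frac{31}{32}$, and $c(1)=\frac{16}3$.

Next, let $\pi_0$ be a unitary cusp form on $\mathrm{GL}(m)$ over $\mathbb Q$ of analytic conductor $O(T)$. Assume that it is not a twist by $|\det|^{it}$ of the trivial character or of any $V$. If $L(1-\kappa;\pi_0)=0$, we shall prove that
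\begin{equation}\label{B}
N_T(\sigma)\ll(\kappa\log T)\,T^{(8m+20+\eps)(1-\sigma)}.
\end{equation}
Since the left side is an integer, every non-trivial zero of $L(s;V)$ with $|\nu_V|,|\gamma|\le T$ then satisfies
\begin{equation}\label{C}
\beta\le1-\frac1{(8m+21)\log T}\log\frac{c_m}{\kappa\log T}
\end{equation}
with some $c_m>0$. The case $m=1$ is Motohashi's theorem, with the explicit coefficient $\frac1{29}$. Finally, for $n\ge2$ we shall replace \eqref{pt} by
\begin{equation}\label{D}
O\Big(\big(T^{8n+1}H^{2n(n+1)}\big)^{(1+\eps)(1-\sigma)}\Big).
\end{equation}
We do not obtain a zero-free region wider than the classical one for every single $V$.

As in \cite{Mo}, we use the $\Lambda^2$-sieve rather than power sums. However, we sift vectors whose inner products are the Rankin coefficients, instead of the coefficients themselves. The generating series of two sifted sequences is then exactly a Rankin $L$-function times a Dirichlet polynomial, and the length of this polynomial does not depend on the degree.

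\section{Cusp forms.}

Fix a number field $F$ and an integer $n\ge1$. A cusp form of degree $m\le n$ will mean a unitary cuspidal automorphic representation of $\mathrm{GL}(m)$ over $F$. Two cusp forms are called equivalent if they differ by a twist $|\det|^{it}$, $t\in\mathbb R$. We write $L(s;\pi,\pi')$ for the finite part of $L(s,\pi\times\tilde\pi')$, ramified factors included. Thus $L(s;\pi,1)=L(s;\pi)$, where $1$ is the trivial character. The notation extends multiplicatively to isobaric sums.

Our data are a height $H\ge1$, a finite set $\cF$ of cusp forms, and
\[
\Pi=\pi_1\quad(r=1)\qquad\text{or}\qquad\Pi=\pi_1\boxplus\pi_2\quad(r=2).
\]
The cusp forms $\pi_1,\dots,\pi_r$ and the members of $\cF$ are assumed to be pairwise inequivalent. We let $N(\sigma)$ be the number of zeros of $\prod_{\pi\in\cF}L(s;\pi,\Pi)$ with $\beta\ge\sigma$, $|\gamma|\le H$.

We need the positivity observed by Lichtman--Pascadi \cite{LP} (see also \cite{PT}), and we recall where it comes from. At a finite place $\p$, choose one unitary supercuspidal representation $\tau$ from each class modulo unramified twists. Let $f_\tau$ be the number of unramified characters fixing $\tau$. The component $\pi_\p$ is induced from representations $\mathrm{St}(\tau_i,b_i)\otimes|\det|^{t_i}$ with $b_i\in\mathbb N$, $t_i\in\mathbb C$. Since $\tilde\pi'$ is the complex conjugate of $\pi'$, the $\p$-factor of $L(s;\pi,\pi')$ is
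\begin{equation}\label{loc}
\prod_{\tau}\ \prod_{\substack{i,k\\ \tau_i=\tau'_k=\tau}}\ \prod_{b=1}^{\min(b_i,b_k')}
\Big(1-\Np^{-f_\tau(s+t_i+\overline{t_k'}+(b_i+b_k')/2-b)}\Big)^{-1};
\end{equation}
see \cite{JPSS} and \cite[Appendix]{ST}. For $j=(\p,\tau,b,\ell)$ with $b,\ell\in\mathbb N$, put
\[
N_j=\Np^{f_\tau\ell},\qquad
x_j(\pi)=\ell^{-1/2}\sum_{i:\ \tau_i=\tau,\ b_i\ge b}N_j^{-t_i-(b_i-b)/2}.
\]
Taking logarithms in \eqref{loc}, we get
\begin{equation}\label{gram}
\log L(s;\pi,\pi')=\sum_jx_j(\pi)\overline{x_j(\pi')}\,N_j^{-s},\qquad\Re s>1,
\end{equation}
with absolute convergence. The same holds for isobaric sums, $x_j$ being additive. Only finitely many cusp forms are in play, so we may keep only finitely many $j$ with any given $N_j$.

The forms $V$ of the introduction generate pairwise inequivalent cusp forms of degree $2$ over $\mathbb Q$. For them we shall also use the theorem of Jutila--Motohashi \cite{JM}: uniformly in $V$ and real $t$,
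\begin{equation}\label{weyl}
L(\tfrac12+it;V)\ll(|\nu_V|+|t|)^{1/3+\eps}.
\end{equation}

\section{Rankin $L$-functions.}

The facts up to \eqref{li} are standard, and references may be found in \cite[\S2]{TZ} and \cite{HT}. Let $\pi,\pi'$ have degrees $m,m'$, and put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. There are an integer $q\ge1$ and $mm'[F:\mathbb Q]$ numbers $\mu_i$ with $\Re\mu_i\ge-1+2/(n^2+1)$ such that
\[
\Lambda(s)=q^{s/2}\prod_i\Gamma_{\mathbb R}(s+\mu_i)\cdot L(s;\pi,\pi')
\]
equals $\overline{\Lambda(1-\bar s)}$ up to a constant of modulus $1$. If $\pi,\pi'$ are inequivalent, put $\xi=\Lambda$; then $L$ is entire. If $\pi=\pi'$, put $\xi(s)=s(1-s)\Lambda(s)$; then the only singularity of $L$ is a simple pole at $s=1$. In both cases $\xi$ is entire of order one, with its zeros in $0\le\Re s\le1$.

We put $C(\pi,\pi';t)=q\prod_i(3+|\mu_i+it|)$ and $C(\pi)=C(\pi,1;0)$. The bounds of Bushnell--Henniart and Brumley give
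\begin{equation}\label{bh}
C(\pi,\pi';0)\ll C(\pi)^{m'}C(\pi')^m.
\end{equation}
By a theorem of Li \cite{Li}, we have for every $\eps'>0$
\begin{equation}\label{li}
L(1+y;\pi,\pi)\ll y^{-1}C(\pi)^{\eps'},\qquad0<y\le1.
\end{equation}

With $\pi,\pi'$ ranging over $\cF$, we define
\begin{equation}\label{K}
\begin{aligned}
K_0&=C(\Pi,\Pi;0),&K_1&=\max_{\pi,\pi'}\max_{|t|\le2H}C(\pi,\pi';t),\\
K_2&=\max_\pi\max_{|t|\le H}C(\pi,\Pi;t),\qquad&K_3&=\max_\pi C(\pi,\pi;0).
\end{aligned}
\end{equation}
Let $Q$ be any upper bound for these four numbers and for all $C(\pi)$ and $C(\pi_i)$. We may always take $\Delta=1$ in what follows. If $L(1-\kappa;\pi_1,\pi_r)=0$ for some $\kappa>0$, we may instead take
\begin{equation}\label{Delta}
\Delta=\min\{1,\kappa\log Q\}.
\end{equation}
In that case $L(s;\Pi,\Pi)$ vanishes at $1-\kappa$ to order at least $r$. Its only singularity is a pole of order at most $r$ at $s=1$.

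We fix a small $\eps>0$ and put
\[
W=Q^\eps,\qquad\eta=1/\log W,\qquad\omega=1+\eta.
\]
Implied constants may depend on $F$, $n$, $\eps$ and on the numbers $a_i$ below, except that those in $Q^{O(1)}$ and $Q^{O(\eps)}$ are absolute. We may suppose that $Q$ is large. The symbol $Q^{o(1)}$ stands for a quantity that is $O(Q^{\eps'})$ for every $\eps'>0$. By \eqref{gram} and \eqref{li}, both $L(\omega;\pi,\pi)$ and $L(\omega;\Pi,\Pi)$ lie between $1$ and $Q^{o(1)}$. We shall often use that $k^\eta\ll1$ for $k\le Q^{O(1)}$.

The growth of our $L$-functions enters through three pairs $(a_i,M_i)$, where $a_i\ge\frac12$ is fixed and $1\le M_i\le Q$. We call them admissible if, for all real $t$,
\begin{equation}\label{adm}
L\big(1-a_i+i(t_0+t)\big)\ll Q^{o(1)}M_i^{a_i}(1+|t|)^{B}
\end{equation}
with a constant $B$, in the following three cases:
\begin{itemize}
\item[] $i=0$: \ $L(s)=L(s;\Pi,\Pi)$ and $t_0=0$;
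\item[] $i=1$: \ $L(s)=L(s;\pi,\pi')$ with $\pi,\pi'\in\cF$, and $|t_0|\le2H$;
\item[] $i=2$: \ $L(s)=L(s;\pi,\Pi)$ with $\pi\in\cF$, and $|t_0|\le H$.
\end{itemize}
The functional equation and Stirling's formula show that $(a,K_i)$ is admissible for every fixed $a\ge3$. The pair $(1,K_i^{1/2})$ is admissible as well, by \eqref{li} and the Phragm\'en--Lindel\"of principle in the strip $-\eps'\le\Re s\le1+\eps'$.

\begin{lemma}\label{L1}
{\rm(i)} For any cusp form $\pi$ and $0<y\le1$,
\[
-\frac{L'}L(1+y;\pi,\pi)\le\frac1y+\frac12\log C(\pi,\pi;0)+O(1).
\]
{\rm(ii)} If $\pi\in\cF$, $|t|\le H$ and $0\le\delta\le\frac12$, then $L(s;\pi,\Pi)$ has $O(1+\delta\log Q)$ zeros with $\beta\ge1-\delta$, $|\gamma-t|\le\eta$.

\noindent{\rm(iii)} We have $L(s;\Pi,\Pi)\ll L(\omega;\Pi,\Pi)$ on the circle $|s-1|=\frac12\eta$.
\end{lemma}

\begin{proof}
Hadamard's factorisation and the functional equation give
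\begin{equation}\label{had}
\Re\frac{\xi'}\xi(s)=\sum_\rho\Re\frac1{s-\rho}.
\end{equation}
For $1-\eta\le\Re s\le2$, the logarithmic derivative of $\Lambda/L$ has real part $\frac12\log C+O(1)$, where $C$ is the conductor at height $\Im s$. The right side of \eqref{had} is non-negative for $\Re s>1$, and (i) follows.

For (ii), take $s=1+y+it$ with $y=\delta+\eta$. By \eqref{gram}, Cauchy's inequality and (i), we have $(L'/L)(s;\pi,\Pi)\ll\log Q$. So the sum in \eqref{had} is $O(\log Q)$. Each zero of $\xi$ in the given rectangle contributes at least $1/(5y)$ to it, and there are only $O(1)$ trivial zeros in $\Re s\ge\frac12$.

For (iii), let $s=\sigma+it$ lie on the circle. Then $|\sigma-\beta|\le\omega-\beta$ for all $\beta\le1$, so that
\[
\Big|\frac{\xi(s)}{\xi(\omega+it)}\Big|=\prod_\rho\Big|\frac{s-\rho}{\omega+it-\rho}\Big|\le1.
\]
The values of $|\xi/L|$ at these two points are comparable, because $\eta\log Q\ll1$. Hence $L(s)\ll|L(\omega+it)|\le L(\omega)$.
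\end{proof}

\section{Sieve weights.}

Attach a variable $z_j$ to each index $j$ in \eqref{gram}. For $k\in\mathbb N$, let $\mathcal H_k$ be the span of the monomials $\prod z_j^{\alpha_j}$ with $\prod N_j^{\alpha_j}=k$. It has finite dimension, and $\mathcal H_1=\mathbb C$. We give it the Fock inner product \cite{Bg}, in which the monomials are orthogonal and have squared norms $\prod\alpha_j!$.

For a cusp form $\pi$, or for $\pi=\Pi$, define $E_\pi^\pm(k)\in\mathcal H_k$ by
\[
\exp\Big(\pm\sum_jx_j(\pi)z_j\Big)=\sum_{k\ge1}E_\pi^\pm(k).
\]
Let $E(k)$, $E'(k)$ be the components of any two exponentials $\exp(\sum x_jz_j)$, $\exp(\sum x_j'z_j)$. Expanding into monomials, we get the identity of formal Dirichlet series
\begin{equation}\label{fock}
\sum_k\langle E(k),E'(k)\rangle k^{-s}=\exp\Big(\sum_jx_j\overline{x_j'}N_j^{-s}\Big).
\end{equation}
Thus the coefficients of $L(s;\pi,\pi')$ and of its reciprocal are
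\[
\lambda(k)=\langle E_\pi^+(k),E_{\pi'}^+(k)\rangle,\qquad
\mu(k)=\langle E_\pi^-(k),E_{\pi'}^+(k)\rangle.
\]
Moreover $\|E_\pi^-(k)\|=\|E_\pi^+(k)\|$. By Cauchy's inequality,
\begin{equation}\label{abs}
\sum_k\big(|\lambda(k)|+|\mu(k)|\big)k^{-\omega}\le2L(\omega;\pi,\pi)^{1/2}L(\omega;\pi',\pi')^{1/2}=Q^{o(1)}.
\end{equation}

Given real weights $P(d)$, we form the sifted vectors
\[
w_{\pi,P}(k)=\sum_{d\mid k}P(d)E_\pi^-(d)E_\pi^+(k/d)\in\mathcal H_k,
\]
the product being that of polynomials.

\begin{lemma}\label{L2}
Let $P,P'$ be supported in $[1,Z]$, $[1,Z']$, where $Z,Z'\le Q^{O(1)}$. For $\Re s>1$ we have
\begin{equation}\label{id}
\sum_k\langle w_{\pi,P}(k),w_{\pi',P'}(k)\rangle k^{-s}=L(s;\pi,\pi')D(s),
\end{equation}
where
\[
D(s)=\sum_{l,d,d'}\lambda(l)\mu(d)\mu(d')P(ld)P'(ld')(ldd')^{-s}.
\]
For $\Re s\ge1-a$ with $a\ge0$,
\begin{equation}\label{Db}
D(s)\ll Q^{o(1)}(ZZ')^a\max|P|\max|P'|.
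\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{id} as a formal identity for arbitrary $P,P'$. On each side the coefficient of $k^{-s}$ is bilinear in the restrictions of $P,P'$ to the divisors of $k$. The functions $d\mapsto d^{-y}$, $y\in\mathbb R$, span all functions on this finite set. So we may take $P(d)=d^{-y}$ and $P'(d)=d^{-y'}$. Then the $w_{\pi,P}(k)$ are the components of $\exp\big(\sum x_j(\pi)(1-N_j^{-y})z_j\big)$. By \eqref{fock} and \eqref{gram}, the left side of \eqref{id} is
\[
\frac{L(s)L(s+y+y')}{L(s+y)L(s+y')},\qquad L(s)=L(s;\pi,\pi'),
\]
and this is the right side. For weights of finite support, $D$ is a Dirichlet polynomial, so the series converges absolutely in $\Re s>1$. Finally, $ldd'\le ZZ'$ in every term of $D$, and \eqref{abs} gives \eqref{Db}.
\end{proof}

When $\pi'=\pi$, the quadratic form $D(\omega)$ can be diagonalised in Selberg's manner. The numbers
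\[
p_\pi(l)=\lambda(l)l^{-\omega}/L(\omega;\pi,\pi)
\]
are non-negative and have sum $1$. For a real function $\varphi$ on $\mathbb N$ of finite support, choose
\begin{equation}\label{P}
P(d)=\sum_lp_\pi(l)\varphi(ld).
\end{equation}
Then $|P|\le\max|\varphi|$, and $\sum_d\mu(d)d^{-\omega}P(ld)=\varphi(l)/L(\omega;\pi,\pi)$. Hence \eqref{id} gives
\begin{equation}\label{var}
\sum_k\|w_{\pi,P}(k)\|^2k^{-\omega}=\sum_lp_\pi(l)\varphi(l)^2,\qquad
w_{\pi,P}(1)=\sum_lp_\pi(l)\varphi(l).
\end{equation}
In other words, the terms $k>1$ add up to the variance of $\varphi$.

We apply this first to the members of $\cF$. Let $1\le R\le Q$, and put
\[
G_\pi=\sum_{l\le R}p_\pi(l),\qquad G=\min_{\pi\in\cF}G_\pi.
\]
The term $l=1$ shows that $G^{-1}\le Q^{o(1)}$. Take $\varphi=G_\pi^{-1}$ on $[1,R]$ and $\varphi=0$ elsewhere, and call the resulting vectors $v_\pi(k)$. Their weights are supported in $[1,R]$ and bounded by $Q^{o(1)}$, and
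\begin{equation}\label{v}
v_\pi(1)=1,\qquad\sum_k\|v_\pi(k)\|^2k^{-\omega}\le G^{-1}.
\end{equation}

\begin{lemma}\label{L3}
We have $G\gg1$ if $R=K_3^{1/2}W^2$. If each member of $\cF$ has degree at most $2$ or is tempered at all finite places, then $G\gg1$ already for $R=W$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}(i),
\[
\sum_lp_\pi(l)\log l=-\frac{L'}L(\omega;\pi,\pi)\le\log(K_3^{1/2}W)+O(1).
\]
The first assertion follows from Markov's inequality.

For the second, put $\vartheta_\p=0$ if $\pi_\p$ is tempered. Otherwise $\pi$ has degree $2$, and $\pi_\p$ is induced from $\chi|\cdot|^{\pm\vartheta_\p}$ with $\chi$ unitary and $\vartheta_\p>0$. In this case the adjoint lift $\Ad\pi$ is unramified at $\p$, with parameters $1,\Np^{\pm2\vartheta_\p}$. By Gelbart--Jacquet \cite{GJ}, $\Ad\pi$ is an isobaric sum of at most three unitary cusp forms, with conductors bounded by a power of $Q$. Apply Lemma \ref{L1}(i) to these and to the trivial character. In view of \eqref{gram}, we get
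\[
\sum_{\p}\sum_{k\ge1}\Np^{k(4\vartheta_\p-\omega)}\log\Np\ll\log Q.
\]
By \eqref{loc}, the $\p$-factor of $L(s;\pi,\pi)$ has at most $n^2$ reciprocal roots, each of modulus at most $\Np^{2\vartheta_\p}$. So for $y\ge2$, Cauchy's inequality gives
\[
\sum_{N_j\le y}|x_j(\pi)|^2N_j^{-\omega}\log N_j
\le n^2\sum_{\Np^k\le y}\Np^{k(2\vartheta_\p-\omega)}\log\Np\ll(\log y\log Q)^{1/2}.
\]
Let $y$ be so small a fixed power of $Q$ that the left side is at most $\frac12\log W$. Put
\[
L^\flat(s)=\exp\Big(\sum_{N_j\le y}|x_j(\pi)|^2N_j^{-s}\Big).
\]
Its coefficients lie between $0$ and $\lambda(l)$. Markov's inequality for $L^\flat$ therefore gives $\sum_{l\le W}\lambda(l)l^{-\omega}\ge\frac12L^\flat(\omega)$. It remains to note that
\[
\log\frac{L(\omega;\pi,\pi)}{L^\flat(\omega)}\le-\frac1{\log y}\frac{L'}L(\omega;\pi,\pi)\ll1.\qedhere
\]
\end{proof}

For $\Pi$ we need weights of the Barban--Vehov type \cite{BV}, which equal $1$ on a long initial segment. This is the only place where the zero $1-\kappa$ is used.

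\begin{lemma}\label{L4}
Let $(a_0,M_0)$ be admissible and $1\le X\le Q^{O(1)}$. There are weights $P\ll1$, supported in $[1,2XM_0W^3]$, such that $u(k)=w_{\Pi,P}(k)$ satisfies
\[
u(1)=1,\qquad u(k)=0\quad(1<k\le X),\qquad
\sum_{k>X}\|u(k)\|^2k^{-\omega}\ll\Delta+W^{-a_0/2}.
\]
\end{lemma}

\begin{proof}
Write $L(s)=L(s;\Pi,\Pi)$, $p=p_\Pi$ and $U=XM_0W$. Fix a smooth function $g:\mathbb R\to[0,1]$ with $g=1$ on $(-\infty,1]$ and $g=0$ on $[2,\infty)$. Its Mellin transform $\tilde g(w)=\int_0^\infty g(x)x^{w-1}dx$ continues to $\mathbb C$ and decays rapidly in vertical strips. Its only singularity is a simple pole of residue $1$ at $w=0$. Put
\[
\varphi(x)=\frac{e^2g(x/UW^2)-2e\,g(x/UW)+g(x/U)}{(e-1)^2},\qquad
\tilde\varphi(w)=\tilde g(w)U^w\Big(\frac{eW^w-1}{e-1}\Big)^2.
\]
Then $\varphi$ is bounded, equals $1$ on $[0,U]$, and vanishes beyond $2UW^2$. Also $\tilde\varphi$ has a double zero at $w=-\eta$.

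Let $P^\flat$ be given by \eqref{P}, so that
\[
P^\flat(d)=\frac1{2\pi i}\int_{(1)}\tilde\varphi(w)d^{-w}\frac{L(\omega+w)}{L(\omega)}\,dw.
\]
Move the path to $\Re(\omega+w)=1-a_0$. The pole of $L$ is cancelled by the zero of $\tilde\varphi$, and \eqref{adm} gives
\[
P^\flat(d)=1+O(Q^{o(1)}W^{-a_0}),\qquad d\le X.
\]
Let $P=1$ on $[1,X]$ and $P=P^\flat$ elsewhere. The first two assertions hold because the series with components $E^+_\Pi$ and $E^-_\Pi$ are reciprocal. Write $u=w_{\Pi,P^\flat}+w_{\Pi,P-P^\flat}$. We apply \eqref{var} to the first part, and Lemma \ref{L2} at $s=\omega$ to the second. The variance of $\varphi$ is at most the mean of $(\varphi-1)^2$, so
\[
\sum_{k>1}\|u(k)\|^2k^{-\omega}\ll\sum_{l>U}p(l)+W^{-a_0}.
\]
The last sum is at most $1$. This ends the proof unless $\Delta$ is given by \eqref{Delta} with $\kappa\le\frac14\eta$, which we now assume.

The same shift of the path gives
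\[
\sum_{l>U}p(l)\le1-\sum_lp(l)g(2l/U)
=-\mathop{\rm Res}_{s=1}\Big\{\tilde g(s-\omega)(U/2)^{s-\omega}\frac{L(s)}{L(\omega)}\Big\}+O(W^{-a_0/2}).
\]
Write the expression in braces as $\big(1+\kappa/(s-1)\big)^r\Phi(s)$. Since $L$ vanishes to order at least $r$ at $1-\kappa$, the function $\Phi$ is regular for $|s-1|\le\frac12\eta$. On the boundary circle $\Phi(s)\ll\eta^{-1}$, by Lemma \ref{L1}(iii). Hence the residue equals
\[
\frac1{2\pi i}\oint\Big\{\Big(1+\frac\kappa{s-1}\Big)^r-1\Big\}\Phi(s)\,ds\ll\frac\kappa\eta\ll\Delta.\qedhere
\]
\end{proof}

\section{Linnik phenomenon as a count of zeros.}

Put $\delta=1-\sigma\in[0,\frac12]$. Take admissible pairs with $a_1-2\delta\ge\frac12$ and $a_2-\delta\ge\frac14$. Define $X,Z,Y$ by
\[
(X/W)^{a_1-2\delta}=(M_1R^2)^{a_1}W,\qquad Z=2XM_0W^3,\qquad Y^{a_2-\delta}=(M_2RZ)^{a_2}W.
\]
Then $W\le X$ and $XW\le Y\le Q^{O(1)}$. More precisely,
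\begin{equation}\label{Y}
Y=\big(M_0M_2R\,(M_1R^2)^{\theta_1}\big)^{\theta_2}Q^{O(\eps)},\qquad
\theta_1=\frac{a_1}{a_1-2\delta},\quad\theta_2=\frac{a_2}{a_2-\delta}.
\end{equation}
Let $v_\pi$ be as in \eqref{v}, and $u$ as in Lemma \ref{L4}.

Suppose that $\pi\in\cF$ and $L(\rho;\pi,\Pi)=0$, with $\beta\ge\sigma$, $|\gamma|\le H$. By Lemma \ref{L2},
\[
\sum_k\langle v_\pi(k),u(k)\rangle k^{-\rho}g(k/Y)
=\frac1{2\pi i}\int_{(2)}L(\rho+w;\pi,\Pi)D(\rho+w)\tilde g(w)Y^w\,dw.
\]
The integrand is entire. On the line $\Re(\rho+w)=1-a_2$, the bounds \eqref{adm} and \eqref{Db} show that the integral is
\[
\ll Q^{o(1)}(M_2RZ)^{a_2}Y^{\delta-a_2}=Q^{o(1)}W^{-1}.
\]
The term $k=1$ equals $1$, and the terms $1<k\le X$ vanish. Therefore
\begin{equation}\label{det}
\Big|\sum_{X<k\le2Y}\langle v_\pi(k),u(k)\rangle k^{-\rho}g(k/Y)\Big|\ge\frac12.
\end{equation}

We show next that the $v_\pi$ are almost orthogonal in this range. The function
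\[
h(x)=g\big(1+\eta\log(x/2Y)\big)\,g\big(1+\eta\log(X/x)\big)
\]
equals $1$ on $[X,2Y]$ and is supported in $[X/W,2YW]$. Integration by parts in the variable $\log x$ gives, for every fixed $B>0$,
\[
\tilde h(w)\ll\eta^{-1}(1+|w|/\eta)^{-B}\max\big\{(X/W)^{\Re w},(2YW)^{\Re w}\big\}.
\]
Let $\pi,\pi'\in\cF$, $1-2\delta\le\Re s_0\le1$ and $|\Im s_0|\le2H$. We use Mellin inversion and Lemma \ref{L2}, and move the path to $\Re(s_0+w)=1-a_1$. The new integral is $\ll Q^{o(1)}(M_1R^2)^{a_1}(X/W)^{2\delta-a_1}$. Thus
\begin{equation}\label{orth}
\sum_kh(k)\langle v_\pi(k),v_{\pi'}(k)\rangle k^{-s_0}
=\mathbf 1_{\pi=\pi'}\,\varrho_\pi\tilde h(1-s_0)+O(W^{-1/2}),
\end{equation}
where $\varrho_\pi$ is the residue of $\sum_k\|v_\pi(k)\|^2k^{-s}$ at $s=1$. To bound it, take $\pi'=\pi$ and $s_0=1$. The left side is then $O(G^{-1})$ by \eqref{v}, while $\tilde h(0)\ge\log W=1/\eta$. Hence
\begin{equation}\label{res}
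\varrho_\pi\ll\eta G^{-1}.
\end{equation}

For each $\pi\in\cF$, choose among the zeros under consideration a maximal set whose ordinates differ by at least $\eta$. Let $\mathcal Z$ be the set of all pairs $(\pi,\rho)$ so obtained, and let $J$ be their number. By Lemma \ref{L1}(ii),
\[
N(\sigma)\ll(1+\delta\log Q)J\ll W^\delta J.
\]
Following Hal\'asz, we sum \eqref{det} over $\mathcal Z$, remove the absolute values by factors $c_{\pi,\rho}$ of modulus $1$, and apply Cauchy's inequality. This gives
\[
J^2\ll\Big(\sum_{k>X}\|u(k)\|^2k^{-\omega}\Big)\sum_kh(k)\,k\,
\Big\|\sum_{(\pi,\rho)\in\mathcal Z}c_{\pi,\rho}v_\pi(k)k^{-\rho}\Big\|^2.
\]
Expand the square and use \eqref{orth} with $s_0=\rho+\overline{\rho'}-1$. For a given $(\pi,\rho)$, by \eqref{res} the main terms contribute
\[
\ll G^{-1}(YW)^{2\delta}\sum_{\rho':\,(\pi,\rho')\in\mathcal Z}(1+|\gamma-\gamma'|/\eta)^{-2}\ll G^{-1}(YW)^{2\delta}.
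\]
So Lemma \ref{L4} yields
\[
J^2\ll(\Delta+W^{-a_0/2})\big(JG^{-1}(YW)^{2\delta}+J^2W^{-1/2}\big).
\]
Since $Q$ is large, the term with $J^2$ can be absorbed by the left side. We arrive at
\begin{equation}\label{master}
N(\sigma)\ll G^{-1}(\Delta+W^{-a_0/2})(YW^2)^{2\delta}.
\end{equation}

As $N(\sigma)$ is an integer, the term $W^{-a_0/2}$ may be dropped whenever its contribution tends to $0$ as $Q\to\infty$. Recall that $Y\le Q^{O(1)}$. With a large absolute constant $A$, the term may thus be dropped if $a_0=A/\eps$. It may also be dropped if $a_0=1$ and $\delta\le\delta_0=\eps/A$. We now make three choices of the parameters in \eqref{Y} and \eqref{master}.

For $\delta\le\delta_0$, take $(a_i,M_i)=(1,K_i^{1/2})$ for all $i$, and take $R$ from Lemma \ref{L3}. Then $G\gg1$ and $\theta_1,\theta_2=1+O(\eps)$, so that
\[
Y^2=K_0K_1K_2R^6Q^{O(\eps)}.
\]
This gives \eqref{near} below, after renaming $\eps$.

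For $\delta_0\le\delta\le\frac12$, take $(a_i,M_i)=(A/\eps,K_i)$ and $R=1$. Then $G^{-1}\ll W^\delta$ and $Y=K_0K_1K_2Q^{O(\eps)}$. This gives \eqref{far}.

For the third choice, let $F=\mathbb Q$, $\cF=\{V:|\nu_V|\le T\}$, $H=T$ and $\Pi=1$. Then $K_0\ll1$, $K_1\ll T^4$, $K_2\ll T^2$, and we may take $Q=T^5$. The first two choices give \eqref{A} with the exponent $12$, which is the value of $c(\sigma)$ for $\sigma\le\frac34$. For $\sigma\ge\frac34$, take $R=W$ and
\[
(a_0,M_0)=(A/\eps,1),\qquad(a_1,M_1)=(1,T^2),\qquad(a_2,M_2)=(\tfrac12,T^{2/3}).
\]
The last pair is admissible by \eqref{weyl}. Now $\theta_1=\theta_2=\theta=1/(2\sigma-1)$, and $Y^2=T^{4\theta^2+4\theta/3+O(\eps)}$. This completes the proof of \eqref{A}.

To get \eqref{B}, keep this family and take $\Pi=\pi_0\boxplus1$. The zeros of $L(s;V)$ are among those of $L(s;V,\Pi)$. By \eqref{bh}, applied also to $V\otimes|\det|^{it}$,
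\[
K_0\ll T^{2m+2},\qquad K_1\ll T^4,\qquad K_2\ll T^{2m+4}.
\]
So $K_0K_1K_2\ll T^{4m+10}$, and the first two choices, with $Q=T^{2m+5}$, give \eqref{B}. Taking $\sigma=\beta$ yields \eqref{C} for $\beta\ge\frac12$. The other zeros are covered by the functional equation.

To get \eqref{D}, take $\Pi=1$ and note that $K_0\ll1$, $K_1\ll T^{2n}H^{n^2}$, $K_2\ll TH^n$ and $K_3\ll T^{2n}$.

We have proved the following.

\begin{theorem}
Let $\cF$, $\Pi$, $H$ and $N(\sigma)$ be as in Section $2$, and let $K_0,\dots,K_3$ and $Q$ be as in Section $3$. Let $\Delta=1$; or, if $L(1-\kappa;\pi_1,\pi_r)=0$ with $\kappa>0$, let $\Delta=\min\{1,\kappa\log Q\}$. For every $\eps>0$ there is a $\delta_0>0$ such that
\begin{align}
N(\sigma)&\ll\Delta\,\big(K_0K_1K_2K_3^3\,Q^\eps\big)^{1-\sigma}&&(1-\delta_0\le\sigma\le1),\label{near}\\
N(\sigma)&\ll\Delta\,\big(K_0K_1K_2\,Q^\eps\big)^{2(1-\sigma)}&&(\tfrac12\le\sigma\le1-\delta_0).\label{far}
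\end{align}
The constants are effective and depend only on $F$, $n$ and $\eps$. The factor $K_3^3$ may be omitted if each member of $\cF$ has degree at most $2$ or is tempered at all finite places.

For the Hecke--Maass forms of level one, \eqref{A} holds unconditionally. In particular,
\[
N_T(\sigma)\ll T^{6(1-\sigma)}\qquad(\tfrac{31}{32}\le\sigma\le1).
\]
If $\pi_0$ is as in Section $1$, of any degree $m$, and $L(1-\kappa;\pi_0)=0$, then \eqref{B} and \eqref{C} hold. For $n\ge2$, the bound \eqref{pt} may be replaced by \eqref{D}.
\end{theorem}

\section{Remarks.}

Several ingredients come from earlier work. The combination of the $\Lambda^2$-sieve, the Barban--Vehov weights and Hal\'asz's inequality follows Selberg, Motohashi and Jutila; see \cite{Ju,Mo}. Sieve weights that depend on the cusp form appear in \cite{TZ}, as does the reading of Rankin coefficients as inner products. The latter is extended to ramified places in \cite{LP,PT}. The idea of letting a zero of $L(s;\pi_1,\pi_2)$ act on $L(s;\pi,\pi_1)L(s;\pi,\pi_2)$ through Cauchy's inequality is in \cite{Th}. What we have added is the identity \eqref{id}, and the use of \eqref{var} to express Linnik's factor as a variance.

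Two further cases of the theorem may be recorded. Let $F=\mathbb Q$, and let all the cusp forms concerned have degree at most $n$ and conductor at most $T$. With $\Pi=\pi_0$, the functions $L(s,\pi\times\tilde\pi_0)$, $\pi\in\cF$, have
\[
\ll\big(T^{12n}H^{4n^2}\big)^{(1+\eps)(1-\sigma)}
\]
zeros with $\beta\ge\sigma$, $|\gamma|\le H$. With $\Pi=\pi_0\boxplus1$ and $L(1-\kappa;\pi_0)=0$, the functions $L(s;\pi)$, $\pi\in\cF$, have
\[
\ll\kappa\log(TH)\,\big(T^{12n+6}H^{4n^2+2n}\big)^{(1+\eps)(1-\sigma)}
\]
such zeros.

The family in \eqref{D} has $\gg T^{n+1}$ members \cite{BM}, and this is its expected size. At bounded height the density hypothesis therefore corresponds to the exponent $2n+2$. Near $\sigma=1$, the bound \eqref{near} gives $2n+1+\eps$ for $n=2$, and for the tempered forms of any degree. The general exponent $8n+1$ is caused solely by $K_3^3$. This factor allows for abnormally large Hecke eigenvalues at small primes, and we have not been able to remove it.

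The statement one would most like to have is that $N_T(\sigma)=0$ for some fixed $\sigma<1$, in analogy with \cite{O1}. We fall short of it. For fixed $\lambda$, the theorem shows that $O(e^{(16/3+\eps)\lambda})$ of the $T^{3+o(1)}$ zeros satisfy $\beta\ge1-\lambda/\log T$. For large $\lambda$ it excludes these remaining zeros only when an exceptional zero is present.

\end{document}
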